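\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Fixed points in the half-plane]{Fixed points in the noncommutative upper half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Belinschi--Vinnikov fixed point theorem for
the equation $\omega(b)=b+h(\omega(b))$, under a condition on $h$ which is
both necessary and sufficient. The condition follows from their hypothesis
at infinity when that hypothesis is tested against all states. We show that
the theorem is false in infinite dimensions if only normal states are used.
\end{abstract}

\maketitle

\section{Introduction}

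Subordination functions in free probability can be constructed as fixed
points of analytic self-maps of a half-plane. In the scalar case one uses the
Denjoy--Wolff theorem \cite{BB}. For bounded operator-valued variables one
uses the Earle--Hamilton theorem, applied on a bounded invariant domain
(see, e.g., \cite{HRS,ABFN,BMS}). For unbounded variables, the difficulty is
to find such a domain.

The study of noncommutative hyperbolic metrics by Belinschi and Vinnikov
culminates in a theorem meant to overcome this difficulty
\cite[Theorem 6.2]{BV}. It concerns a noncommutative function $h$ with
$\Im h\ge0$ on the upper half-plane $H^+(B)$ of a von Neumann algebra $B$,
such that
\begin{equation}\label{wo}
\lim_{y\to+\infty}\frac{\Im h(\Re a+iy\Im a)}{y}=0
\quad\text{in the weak operator topology, for all }a\in H^+(B).
\end{equation}
The conclusion is that, for each $b\in H^+(B)$, the map $w\mapsto b+h(w)$
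has a unique fixed point $\omega(b)$, that this point attracts all orbits,
and that $\omega$ is an analytic noncommutative self-map of $H^+(B)$. As
noted in \cite{BV}, existence would follow from the boundedness of one
orbit. For lack of a direct bound, the argument there goes through a
perturbation, the boundary behaviour of subordination functions, a
noncommutative Julia--Carath\'eodory theorem, and horodisks. A more
elementary approach to subordination was later given by Belinschi, Yin and
Zhong \cite[Section 3]{BYZ}, for the cases in which $B$ is finite
dimensional or one of two free summands is bounded.

The purpose of this note is to bound the orbits directly. One application
of the Schwarz--Pick inequality does this, and a second one makes them
converge. All that is required of $h$ is that $\Im h(c)<\Im c$ at a single
point $c$.

We recall the Schwarz--Pick inequality, with its proof, in Section
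\ref{sec:two}. In Section \ref{sec:three} we prove the fixed point theorem,
over any unital $C^*$-algebra. Our condition on $h$ is also necessary, so we
obtain the conclusion of \cite[Theorem 6.2]{BV} in every case in which it is
true. In particular, we obtain it under \eqref{wo} when the weak operator
topology is that of the universal representation of $B$, and therefore
whenever $B$ is finite dimensional.

We do not prove the theorem with \eqref{wo} read in a normal representation
of $B$, as the conventions of \cite{BV} suggest it should be, because that
statement is false. Section \ref{sec:four} gives a counterexample in every
infinite dimensional von Neumann algebra. Finally, Section \ref{sec:five},
which is independent of the rest, deals with the other principal result of
\cite{BV}, the characterization of noncommutative bijections as isometries.
It also needs a correction, and the corrected statement has a short proof.

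Several of our ingredients are known. The Schwarz--Pick inequality and the
boundedness of the associated balls are due to Belinschi
\cite[Section 3]{JLMS}. That adding $b$ makes the inequality strict is the
first half of the proof in \cite{BV}; commutative versions of this
contraction argument appear in \cite[Chapter 4]{AEK} and \cite{LC}. In the
scalar case, the principle that one fixed point yields a fixed point for
every value of the parameter is \cite[Theorem 2.4]{BB}. Our contribution is
the estimate \eqref{key}, which replaces the whole existence argument of
\cite{BV}, together with the resulting criterion and the counterexamples.

\section{Noncommutative functions on the half-plane}\label{sec:two}

Let $B$ be a unital $C^*$-algebra. We identify scalars with multiples of the
unit, and write $x>0$ if $x$ is positive and invertible. With
$\Im a=(a-a^*)/2i$, set
$$
H_n^+(B)=\{a\in B^{n\times n}\colon\Im a>0\},\qquad
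H^+(B)=\coprod_{n=1}^\infty H_n^+(B).
$$
A {\em noncommutative (nc) function} $h$ takes $n\times n$ matrices to
$n\times n$ matrices and satisfies $h(a)S=Sh(c)$ whenever $aS=Sc$, with $S$
a rectangular complex matrix. Equivalently, $h$ respects direct sums and
similarities by complex matrices. We use one basic fact about these
functions: an nc function on an open nc set which is locally bounded at
each level is analytic at each level \cite[Chapter 7]{KVV}.

For $a,c\in H_n^+(B)$, define
$$
\delta(a,c)=\left\|(\Im a)^{-\frac12}(a-c)(\Im c)^{-\frac12}\right\|.
$$
We will not need a triangle inequality for $\delta$, only the obvious bound
\begin{equation}\label{norm}
\|a-c\|^2\le\|a\|\,\|c\|\,\delta(a,c)^2.
\end{equation}

\begin{lemma}[Schwarz--Pick inequality]\label{SP}
Let $h$ be an nc function on $H^+(B)$ with $\Im h\ge0$, and let
$a,c\in H_n^+(B)$. If $P,Q>0$ satisfy $\Im h(a)\le P$ and $\Im h(c)\le Q$,
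then
$$
\left\|P^{-\frac12}(h(a)-h(c))Q^{-\frac12}\right\|\le\delta(a,c).
$$
\end{lemma}

\begin{proof}
Recall that $\left[\begin{smallmatrix}P&x\\x^*&Q\end{smallmatrix}\right]$ is
$\ge0$ (respectively, $>0$) exactly when $\|P^{-1/2}xQ^{-1/2}\|$ is $\le1$
(respectively, $<1$). Thus, if $s>0$ and $s\delta(a,c)<1$, the matrix
$$
A=\begin{bmatrix}a&2s(a-c)\\0&c\end{bmatrix}
=\begin{bmatrix}1&2s\\0&1\end{bmatrix}^{-1}
\begin{bmatrix}a&0\\0&c\end{bmatrix}
\begin{bmatrix}1&2s\\0&1\end{bmatrix}
$$
has $\Im A>0$. Since $h$ is an nc function, $h(A)$ is given by the same
formula with $h(a),h(c)$ in place of $a,c$. Hence
$$
0\le\Im h(A)\le
\begin{bmatrix}P&-is(h(a)-h(c))\\ is(h(a)-h(c))^*&Q\end{bmatrix},
$$
so $s\|P^{-1/2}(h(a)-h(c))Q^{-1/2}\|\le1$. Take the supremum over $s$.
\end{proof}

The choice $P=1+\|h(a)\|$, $Q=1+\|h(c)\|$ gives
$$
\|h(a)-h(c)\|^2\le(1+\|h(a)\|)(1+\|h(c)\|)\,\delta(a,c)^2.
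$$
The left side grows quadratically in $\|h(a)\|$ and the right side linearly,
so $h$ is bounded near $c$. Consequently, {\em every nc function on $H^+(B)$
with nonnegative imaginary part is analytic.}

\section{The fixed point theorem}\label{sec:three}

\begin{thm}\label{main}
Let $B$ be a unital $C^*$-algebra and $h$ an nc function on $H^+(B)$ with
$\Im h\ge0$. Write $f_b(w)=b+h(w)$. The following are equivalent:
\begin{enumerate}
\item There is $c\in H_1^+(B)$ such that $\Im h(c)<\Im c$.
\item For every $n$ and every $b\in H_n^+(B)$, the map $f_b$ has a unique
fixed point $\omega(b)$ in $H_n^+(B)$. The iterates of $f_b$ converge to
$\omega(b)$ in norm, uniformly on each set
$\{w\colon\|w\|\le r,\ \Im w\ge1/r\}$, $r>0$. The map $\omega$ is an
analytic nc self-map of $H^+(B)$.
\end{enumerate}
\end{thm}

\begin{proof}
(2)$\implies$(1): If $b\in H_1^+(B)$ and $c=\omega(b)$, then
$\Im c-\Im h(c)=\Im b>0$.

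(1)$\implies$(2): Fix $b\in H_n^+(B)$, put $f=f_b$, and replace $c$ by
$I_n\otimes c$. Choose $\varepsilon>0$ and $\theta\in(0,1)$ such that
$\Im b\ge\varepsilon$ and $\Im h(c)\le\theta^2\Im c$. Note that
$\Im f(w)\ge\Im h(w)+\varepsilon$ for all $w$.

We first find bounded invariant sets. Write
$$
f(w)-c=(h(w)-h(c))+(f(c)-c),
$$
and multiply by $(\Im f(w))^{-1/2}$ on the left and by $(\Im c)^{-1/2}$ on
the right. Lemma \ref{SP}, with $P=\Im f(w)$ and $Q=\theta^2\Im c$, bounds
the first summand, and we obtain
\begin{equation}\label{key}
\delta(f(w),c)\le\theta\,\delta(w,c)+C,\qquad
C=\varepsilon^{-\frac12}\left\|(f(c)-c)(\Im c)^{-\frac12}\right\|.
\end{equation}
Thus, for any $R\ge C/(1-\theta)$, the map $f$ sends
$K=\{w\in H_n^+(B)\colon\delta(w,c)\le R\}$ into itself. By \eqref{norm},
$\|w-c\|^2\le R^2\|c\|\,\|w\|$ on $K$, so the norm is bounded on $K$ by some
$M>\varepsilon$.

Next, $f$ is a strict contraction on $K$. Indeed, put $q=1-\varepsilon/M$.
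For $w\in K$ we have $\Im f(w)\le M$, and so
$\Im h(w)\le\Im f(w)-\varepsilon\le q\,\Im f(w)$. Lemma \ref{SP}, with
$P=q\,\Im f(w)$ and $Q=q\,\Im f(w')$, gives
$\delta(f(w),f(w'))\le q\,\delta(w,w')$ for $w,w'\in K$. By \eqref{norm},
\begin{equation}\label{contraction}
\|f^{\circ k}(w)-f^{\circ k}(w')\|\le Mq^k\delta(w,w'),
\qquad w,w'\in K,\ k\in\mathbb N.
\end{equation}
Taking $w=c$ and $w'=f(c)$ shows that $f^{\circ k}(c)$ is a Cauchy sequence.
Its limit $\omega(b)$ satisfies $\Im\omega(b)\ge\varepsilon$, so, by
continuity, it lies in $K$ and is fixed by $f$. Each set
$\{w\colon\|w\|\le r,\ \Im w\ge1/r\}$ is contained in $K$ when $R$ is large,
and $\delta(\cdot,\omega(b))$ is bounded on it. Therefore
\eqref{contraction}, with $w'=\omega(b)$, gives the stated convergence, and
with it the uniqueness of the fixed point.

Finally, if $bS=Sb'$, then $f_b^{\circ k}(b)S=Sf_{b'}^{\circ k}(b')$ for all
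$k$, by induction. In the limit, $\omega(b)S=S\omega(b')$. So $\omega$ is an
nc function with $\Im\omega>0$, and hence it is analytic.
\end{proof}

We now deduce the theorem of Belinschi and Vinnikov. Only the case $a=i$ of
\eqref{wo} is used.

\begin{cor}\label{BVthm}
Let $B$ be a unital $C^*$-algebra and $h$ an nc function on $H^+(B)$ with
$\Im h\ge0$. If $\lim_{y\to+\infty}\varphi(\Im h(iy))/y=0$ for every state
$\varphi$ on $B$, then statement {\rm(2)} of Theorem \ref{main} holds.
\end{cor}

\begin{proof}
The function $z\mapsto\varphi(h(z))$ is analytic on $\mathbb C^+$ with
nonnegative imaginary part. Its Nevanlinna representation gives
$$
\frac{\varphi(\Im h(iy))}{y}=\beta+\int_{\mathbb R}\frac{{\rm d}\sigma(t)}{t^2+y^2}
$$
for a constant $\beta\ge0$ and a positive measure $\sigma$, so the left side
is nonincreasing in $y$. By Dini's theorem it tends to zero uniformly on the
weak${}^*$ compact set of states. Thus $\|\Im h(iy)\|<y$ for large $y$, and
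we may take $c=iy$ in Theorem \ref{main}.
\end{proof}

\section{The hypothesis at infinity}\label{sec:four}

In the universal representation every state is a vector state, so there
\eqref{wo} implies the hypothesis of Corollary \ref{BVthm}. If $B$ is finite
dimensional, the choice of a faithful representation is immaterial. For all
other von Neumann algebras it matters.

\begin{prop}\label{counter}
Let $B\subseteq B(\mathcal H)$ be an infinite dimensional von Neumann
algebra. There is an nc self-map $h$ of $H^+(B)$ which satisfies \eqref{wo}
on $\mathcal H$, and such that $w\mapsto b+h(w)$ has no fixed point in
$H^+(B)$ for any $b\in H^+(B)$.
\end{prop}

\begin{proof}
Choose nonzero, mutually orthogonal projections $p_1,p_2,\dots$ in $B$ with
sum $1$. The positive operator $T=\sum_kp_k/k$ has dense range and is not
invertible. Writing $T$ also for $I_n\otimes T$, define
$$
h(w)=(w^{-1}-iT)^{-1}.
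$$
This is a composition of the maps $w\mapsto-w^{-1}$ and $w\mapsto w+iT$, so
it is an nc self-map of $H^+(B)$. The element
$$
w-h(w)=h(w)\left(h(w)^{-1}-w^{-1}\right)w=-i\,h(w)Tw
$$
is never invertible, while every $b\in H^+(B)$ is. Hence there are no fixed
points.

To verify \eqref{wo}, let $u=u^*$ and $v>0$, and put
$$
A_y=(u/y+iv)^{-1},\qquad x_y=\frac{h(u+iyv)}{y}=(A_y-iyT)^{-1}.
$$
Since $A_y\to-iv^{-1}$ in norm, there is $\eta>0$ such that
$\Im(A_y-iyT)\le-\eta$ for large $y$, and then $\|x_y\|\le1/\eta$. The
identity $iy\,x_yT=x_yA_y-1$ now gives $\|x_yT\|\to0$. As $T$ has dense
range, $x_y\to0$ strongly, so $\Im x_y\to0$ in the weak operator topology.
\end{proof}

\begin{remark}
The gap in \cite{BV} is in the proof of Proposition 6.3 there. In its
notation, that proof ends by excluding the case $t_{0,n}=0$. The remaining
case provides a fixed point of $a+k_0$ for some boundary point $a$ of the
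half-plane, but not necessarily for the required point $a=0$.
\end{remark}

\begin{remark}
The same obstruction occurs in the intended application to free convolution
powers. Let $\mu_k$ be the average of the point mass at $0$ and the centered
Cauchy distribution of scale $2k$. Let $E$ be coordinatewise integration
from the von Neumann algebra $\prod_kL^\infty(\mathbb R,\mu_k)$ onto
$B=\ell^\infty$, and let $X$ be the affiliated selfadjoint operator given by
the identity function in each coordinate. Since
$$
\frac12\left(\frac1z+\frac1{z+2ik}\right)
=\left(z+\left(\frac1z-\frac ik\right)^{-1}\right)^{-1},
$$
the function $h_X(w)=E[(w-X)^{-1}]^{-1}-w$ is the function $h$ above, with
$T=(1/k)_k$. Hypotheses (H1) and (H2) of \cite[Section 6]{BV} hold, because
the algebra is abelian and $\Im(w+h(w))^{-1}<0$. Yet the subordination
equation $\omega(b)=b+h_X(\omega(b))$ for the second convolution power has
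no solution in $H^+(B)$.
\end{remark}

\section{Isometries of noncommutative domains}\label{sec:five}

Let $\mathcal V$ be a Banach space. An {\em nc domain} $\mathcal D$ over
$\mathcal V$ is a family of nonempty connected open sets
$\mathcal D_n\subseteq\mathcal V^{n\times n}$ which is closed under direct
sums. Following \cite{BV}, for $a,c\in\mathcal D_n$ we set
$$
L_s(a,c)=\begin{bmatrix}a&s(a-c)\\0&c\end{bmatrix},\qquad
\frac1{\tilde\delta_{\mathcal D}(a,c)}
=\sup\{t\colon L_s(a,c)\in\mathcal D_{2n}\text{ for }0\le s\le t\},
$$
and we consider the condition
\begin{equation}\label{blow}
a,c_k\in\mathcal D_n,\quad
{\rm dist}(c_k,\mathcal V^{n\times n}\setminus\mathcal D_n)\to0
\quad\implies\quad\tilde\delta_{\mathcal D}(a,c_k)\to+\infty.
\end{equation}
Theorem 5.1 of \cite{BV} concerns unitarily invariant nc domains over
$\mathcal V$ which satisfy \eqref{blow} and contain no complex lines. It
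asserts that an nc function between two of them is bijective if and only if
it preserves $\tilde\delta$. Surjectivity can fail for two separate reasons.

\begin{ex}\label{examples}
The nc open unit ball of a unital $C^*$-algebra satisfies \eqref{blow}.
Indeed, $\|L_s(a,c)\|<1$ implies $s^2(a-c)^*(a-c)+c^*c\le1$. Applying a
state which norms $c^*c$ gives $s(\|c\|-\|a\|)\le(1-\|c\|^2)^{1/2}$.
\begin{enumerate}
\item On the nc unit ball of $\ell^\infty$, the shift
$(a_1,a_2,\dots)\mapsto(0,a_1,a_2,\dots)$ preserves $\tilde\delta$, being a
linear complete isometry. It is not onto.
\item Let $\mathcal V=\mathbb C$, let $\mathcal E$ be the nc unit ball, and
let $\mathcal D_n=\{a\in GL_n(\mathbb C)\colon\|a^{-1}\|<1\}$. The map
$a\mapsto a^{-1}$ takes $\mathcal D_n$ biholomorphically onto
$\mathcal E_n\setminus\{\det=0\}$, so $\mathcal D_n$ is connected and
contains no complex lines. This map is not onto $\mathcal E$, but it
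preserves $\tilde\delta$, since $L_s(a,c)^{-1}=L_s(a^{-1},c^{-1})$. The
distance from $c\in\mathcal D_n$ to the complement is $\|c^{-1}\|^{-1}-1$,
so $\mathcal D$ inherits \eqref{blow} from $\mathcal E$.
\end{enumerate}
\end{ex}

In the first example the range is not open, and in the second the domain is
unbounded. Once these two possibilities are excluded, the statement holds.

\begin{prop}
Let $f\colon\mathcal D\to\mathcal E$ be a continuous nc function between nc
domains over $\mathcal V$. Assume that each $\mathcal D_n$ is bounded and
that $\mathcal D$ satisfies \eqref{blow}. The following are equivalent:
\begin{enumerate}
\item $f$ preserves $\tilde\delta$ and each $f(\mathcal D_n)$ is open.
\item $f$ is bijective and its inverse is an nc function.
\end{enumerate}
If $\dim\mathcal V<\infty$, the openness requirement in {\rm(1)} can be
omitted.
\end{prop}

\begin{proof}
(2)$\implies$(1): The matrix $L_s(a,c)$ is similar to $a\oplus c$, as in
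Lemma \ref{SP}. Applying $f$ and its inverse shows that
$L_s(a,c)\in\mathcal D$ if and only if $L_s(f(a),f(c))\in\mathcal E$.

(1)$\implies$(2): As $\mathcal D_{2n}$ is bounded, there is $M$ such that
$\|a-c\|\le M\tilde\delta_{\mathcal D}(a,c)$ on $\mathcal D_n$. Thus $f$ is
injective; in finite dimensions, invariance of domain then makes its range
open. Suppose that $f(c_k)\to x\in\mathcal E_n$. Since $\mathcal E_{2n}$ is
a neighbourhood of $x\oplus x$,
$$
\tilde\delta_{\mathcal D}(c_k,c_l)=\tilde\delta_{\mathcal E}(f(c_k),f(c_l))\to0
\quad\text{as }k,l\to\infty.
$$
So $c_k$ converges to some $c$, which lies in $\mathcal D_n$ by
\eqref{blow}, and $f(c)=x$. Hence $f(\mathcal D_n)$ is open and closed in
the connected set $\mathcal E_n$, and $f$ is onto.

That the inverse is an nc function follows by an argument from \cite{HKM}.
If $f(a)S=Sf(c)$, then for small $s>0$ the matrix
$\left[\begin{smallmatrix}a&s(aS-Sc)\\0&c\end{smallmatrix}\right]$ belongs
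to $\mathcal D$. It is similar to $a\oplus c$ via
$\left[\begin{smallmatrix}1&sS\\0&1\end{smallmatrix}\right]$, so $f$ sends
it to $f(a)\oplus f(c)=f(a\oplus c)$. Injectivity gives $aS=Sc$.
\end{proof}

\end{document}
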